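\documentclass[letterpaper,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\X}{{\rm X}}
\newcommand{\Z}{{\rm Z}}
\newcommand{\M}{{\rm M}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Note on the Two-Isogeny of Six-Line K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Clingher and Doran showed that a geometric two-isogeny matches the generic K3 surfaces polarized by ${\rm H}\oplus{\rm E}_7\oplus{\rm E}_7$ with the generic double planes branched along six lines. This note gives a short proof. Three fractional-linear substitutions, each in a single variable, lead from the double plane to a Weierstrass equation with two-torsion. The equation depends only on six points of an affine line, which are sums of monomials of a $3\times 3$ determinant. The same computation serves both directions of the correspondence, includes the Kummer case, and applies whenever no three lines are concurrent.
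\end{abstract}

\section{Geometric Two-Isogenies Attached to a Sextic}
\label{s1}

All surfaces are defined over $\mathbb{C}$. A {\it Van Geemen-Sarti involution} of a K3 surface is the translation by a section of order two in a jacobian elliptic fibration \cite{vgs}. The resolved quotient is a K3 surface with an involution of the same kind, and dividing by this second involution returns the original surface. In the terminology of \cite{cd}, the two quotient maps are {\it dual geometric two-isogenies}.

The examples needed here all come from a polynomial in one variable. By a {\it sextic} we mean a monic $f\in\mathbb{C}[t]$ of degree six. The sextics $f(t)$ and $\kappa^{-6}f(\kappa t+c)$, with $\kappa\neq0$, are called {\it equivalent}. Completing the square gives a unique expression
\begin{equation}
\label{square}
f=A^2-4B,\qquad A \text{ a monic cubic},\quad \deg B\le 2 .
\end{equation}
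Suppose that $B\neq0$, and consider the relatively minimal elliptic surfaces over the $t$-line
\begin{equation}
\label{pair}
\X_f\colon\ y^2=x(x^2+Ax+B),\qquad\qquad \Z_f\colon\ y^2=x(x^2-2Ax+f).
\end{equation}
Their discriminants are constant multiples of $B^2f$ and $Bf^2$. Regard $A$ as a binary form of degree four, and $B,f$ as forms of degree eight. Both equations are minimal, because $A$ has a simple zero at infinity and $B$ has no finite zero of order four or more. Hence $\X_f$ and $\Z_f$ are K3 surfaces. (We refer to \cite{ss} for Weierstrass models and Tate's algorithm.)

Translation by $(0,0)$ is a Van Geemen-Sarti involution on each surface. Over $\mathbb{C}(t)$, each curve in (\ref{pair}) is the quotient of the other by this translation \cite[Example III.4.5]{silverman}. As birational K3 surfaces are isomorphic, {\it $\X_f$ and $\Z_f$ are related by dual geometric two-isogenies}. Up to isomorphism, the construction depends only on the equivalence class of $f$.

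\begin{dfn}
A sextic $f$ is {\it admissible} if $B$ is not a square in $\mathbb{C}[t]$. It is {\it generic} if $B$ is non-constant and $Bf$ has no multiple root. Thus generic sextics are admissible.
\end{dfn}

\begin{lem}
\label{basic}
{\rm (a)} A sextic is admissible if and only if its roots cannot be divided into two triples with equal sums.

{\rm (b)} Let $B\ne0$. Each of the following conditions is equivalent to $f$ being generic:
\begin{align}
&\X_f \text{ has singular fibers }\ {\rm I}_8^*+2\,{\rm I}_2+6\,{\rm I}_1\ \text{ or }\ {\rm I}_{10}^*+{\rm I}_2+6\,{\rm I}_1; \label{fibX}\\
&\Z_f \text{ has singular fibers }\ {\rm I}_4^*+6\,{\rm I}_2+2\,{\rm I}_1\ \text{ or }\ {\rm I}_{5}^*+6\,{\rm I}_2+{\rm I}_1. \label{fibZ}
\end{align}
\end{lem}

\begin{proof}
(a) Two monic cubics have the same sum of roots exactly when they can be written as $A\pm2\beta$, with $A$ a monic cubic and $\deg\beta\le1$. Their product is then $A^2-4\beta^2$. Now use the uniqueness of (\ref{square}).

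(b) By Tate's algorithm, the fibers of $\X_f$ and $\Z_f$ at infinity have types ${\rm I}^*_{12-2\deg B}$ and ${\rm I}^*_{6-\deg B}$. At a common root of $B$ and $f$, both fibers are additive. At any other root of $Bf$ one has $A\ne0$, so the fiber has type ${\rm I}_k$, where $k$ is the order of the discriminant.
\end{proof}

\section{Outline of the Paper}
\label{s2}

Two kinds of pairs are compared in \cite{cd}. In a pair $(\Z,\LL)$, the configuration $\LL$ consists of six lines in $\mathbb{P}^2$, no three concurrent, and $\Z$ is the minimal resolution of the double plane branched along $\LL$. In a pair $(\X,i)$, the K3 surface $\X$ has a pseudo-ample polarization $i\colon\M\hookrightarrow{\rm NS}(\X)$, where $\M={\rm H}\oplus{\rm E}_7\oplus{\rm E}_7$.

To speak of a bijection one needs equivalence relations, which \cite{cd} leaves implicit. We identify $(\X,i)$ and $(\X',i')$ when a Hodge isometry of the second integral cohomology carries $i'(\M)$ onto $i(\M)$. This amounts to an isomorphism of the elliptic fibrations defined by the polarizations (Lemma \ref{dictionary}). Configurations are taken up to projective transformations, renumbering, and the classical operation of {\it association}, recalled in Section \ref{s3}. Association cannot be left out, since associated configurations turn out to have the same partner $(\X,i)$.

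We prove Theorems 2.1 and 2.2 of \cite{cd} in the following form.

\begin{theorem}
\label{main1}
Every pair $(\Z,\LL)$ determines a sextic $f_{\LL}$ up to equivalence, and $\Z\simeq\Z_{f_\LL}$. Every pair $(\X,i)$ determines a sextic $f_i$ up to equivalence, and $\X\simeq\X_{f_i}$. In this way $\Z$ and $\X$ acquire canonical Van Geemen-Sarti involutions $\Phi_\Z$ and $\Phi_\X$.
\end{theorem}

\noindent These are the involutions of \cite{cd}. As in that paper, $\Phi_\Z$ is defined using a numbering of the lines. We show that its isomorphism class does not depend on the numbering.

The pair $(\Z,\LL)$ is called {\it generic} if (\ref{fibZ}) holds; see Remark \ref{typeIII} for a comparison with the wording in \cite{cd}. The pair $(\X,i)$ is called {\it generic} \cite[Definition 4.3]{cd} if (\ref{fibX}) holds and two curves are irreducible: the curve ${\rm Q}$ of points of order two other than $(0,0)$, and the curve ${\rm K}$ of points whose double is $(0,0)$.

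\begin{theorem}
\label{main2}
Requiring $f_\LL$ and $f_i$ to be equivalent defines a bijection
$$(\Z,\LL)\ \longleftrightarrow\ (\X,i)$$
between all pairs $(\Z,\LL)$ and those pairs $(\X,i)$ for which $f_i$ is admissible. It restricts to a bijection between the generic pairs on the two sides. Corresponding surfaces are related by the dual geometric two-isogenies associated with $\Phi_\Z$ and $\Phi_\X$. The six lines are tangent to a smooth conic if and only if $i$ extends to ${\rm H}\oplus{\rm E}_8\oplus{\rm E}_7$.
\end{theorem}

The proof in \cite{cd} passes from $\Z$ to $\X$ by analyzing a pencil of plane quintics and following rational curves through the quotient. The return trip is a separate argument, involving fourteen contractions and a list of fifteen exceptional classes. Both parts distinguish a Kummer case and a non-Kummer case.

The closest later work is that of Clingher, Malmendier and Shaska \cite{cms}. The models (\ref{pair}) are due to them, with $f$ appearing as the {\it Satake sextic}. Their treatment is built on the invariants of Dolgachev and Ortland \cite{do} and on Matsumoto's theta functions. The Kummer case goes back to Kumar \cite{kumar} and to Malmendier and Shaska \cite{ms}. Elliptic fibrations on the general surface $\Z$ were classified by Kloosterman \cite{kloosterman}; see also \cite{cg}.

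Two further ingredients are known, and are reproved here. Proposition \ref{coble} is a form of Coble's description of six points in the plane \cite{coble,do}; see \cite{mn} for a recent account in relation to these K3 surfaces. The determinant monomials in its proof also serve as coordinates in \cite{hlty}. The normal form and the change of fibration in Proposition \ref{propX} can be found in \cite{kumar,mm} for Picard rank seventeen and in \cite{cms,chm} for rank sixteen.

The contribution of this note is the chain of substitutions in Proposition \ref{propZ}. It can be checked by hand, and it delivers $f_\LL$ already split into linear factors. Recovering the lines from the roots of $f_\LL$ then comes down to one quadratic equation. No modular forms, rings of invariants or classification of fibrations are used. Lattice theory enters only through the usual translation of a polarization into an elliptic fibration.

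\section{Double Planes Branched along Six Lines}
\label{s3}

Number the lines ${\rm L}_1,\dots,{\rm L}_6$ and take the first three as the coordinate triangle. The equations of the other three are the rows of a $3\times3$ matrix $N$, determined up to scaling of rows and columns. No three lines are concurrent exactly when all minors of $N$, of all sizes, are non-zero. Up to numbering, the {\it associated} configuration is the one given by the transpose of $N$.

In affine coordinates, let ${\rm L}_1$ be $u=0$, let ${\rm L}_2$ be $v=0$, and let ${\rm L}_3$ be the line at infinity. Scale the rows of $N$ to the form $(a_j,1,b_j)$, $j=4,5,6$. Then $\Z$ is birational to
\begin{equation}
\label{plane}
z^2=F,\qquad F=uv(v+\lambda_4)(v+\lambda_5)(v+\lambda_6),\qquad \lambda_j=a_ju+b_j .
\end{equation}
We set
\begin{equation}
\label{fL}
f_\LL(t)=\prod\,(t+\theta_{jkl}),\qquad \theta_{jkl}=a_jb_k+a_kb_l ,
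\end{equation}
where $(j,k,l)$ runs over the six orderings of $(4,5,6)$.

\subsection{A Weierstrass Model for $\Z$}

\begin{prop}
\label{propZ}
The surface $(\ref{plane})$ is birational to $y^2=x(x^2-2Ax+f)$, where $f=f_\LL$ and $A$ is given by $(\ref{square})$. Moreover, $\deg B<2$ if and only if the six lines are tangent to a smooth conic.
\end{prop}

\begin{proof}
We change the generators of the field $\mathbb{C}(u,v)$, and write $\equiv$ for equality up to a non-zero square factor. Consider the quadratic polynomials in $u$
$$ m=\lambda_4(\lambda_6-\lambda_5),\qquad n=\lambda_6(\lambda_5-\lambda_4),\qquad p=\lambda_5(\lambda_6-\lambda_4)=m+n .$$
A product $(\alpha u+\beta)(\alpha'u+\beta')=c_2u^2+c_1u+c_0$ has two cross terms $\alpha\beta'$ and $\beta\alpha'$, and
\begin{equation}
\label{cross}
\nu^2+c_1\nu+c_0c_2=(\nu+\alpha\beta')(\nu+\beta\alpha').
\end{equation}
The cross terms of $m,n,p$ are
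\begin{align*}
m_1&=a_4(b_6-b_5), & n_1&=a_6(b_5-b_4), & p_1&=a_5(b_6-b_4),\\
m_2&=b_4(a_6-a_5), & n_2&=b_6(a_5-a_4), & p_2&=b_5(a_6-a_4).
\end{align*}
Put $\mu=m_1+m_2$ and $\pi=p_1+p_2=\mu+n_1+n_2$, and let
$$U(\nu)=(\nu+m_1)(\nu+m_2),\qquad V(\nu)=(\nu+p_1)(\nu+p_2).$$

{\it First substitution.} Replace $v$ by
$$ r=\frac{\lambda_6(v+\lambda_5)}{(\lambda_6-\lambda_5)v},\qquad\text{so that}\qquad
r-1=\frac{\lambda_5(v+\lambda_6)}{(\lambda_6-\lambda_5)v},\qquad rm+n=\frac{\lambda_5\lambda_6(v+\lambda_4)}{v}.$$
Multiplying these three expressions gives $F\equiv u\,r(r-1)(rm+n)$.

{\it Second substitution.} Write $rm+n=g_2u^2+g_1u+g_0$. The $g_k$ are polynomials in $r$ of degree at most one, and $g_0\neq0$. Replace $u$ by $\nu=g_0/(ru)$. Then
$$F\equiv \frac{(r-1)\,\Gamma}{\nu},\qquad \Gamma=(r\nu)^2+g_1\,r\nu+g_0g_2 .$$
The polynomial $\Gamma$ is quadratic in $r$. By (\ref{cross}), its leading coefficient is $U(\nu)$, its value at $r=1$ is $V(\nu)$, and its value at $r=0$ is $n_1n_2$. Therefore
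$$\Gamma=r\bigl((r-1)U(\nu)+V(\nu)\bigr)-n_1n_2(r-1).$$

{\it Third substitution.} Replace $r$ by $\xi=(r-1)U(\nu)/\nu$. Then
\begin{equation}
\label{G}
F\equiv\xi\,G,\qquad G=U(\nu)\,\Gamma=\bigl(\xi\nu+U(\nu)\bigr)\bigl(\xi\nu+V(\nu)\bigr)-n_1n_2\,\xi\nu .
\end{equation}

Each substitution is a non-constant fractional-linear function of the variable it replaces, so $\mathbb{C}(u,v)=\mathbb{C}(\nu,\xi)$. The elliptic parameter is $t=\nu+\xi$. Indeed,
$$\xi\nu+U(\nu)=(t+\mu)\nu+m_1m_2,\qquad \xi\nu+V(\nu)=(t+\pi)\nu+p_1p_2 ,$$
and so $G=W(t)\nu^2+\ell(t)\nu+m_1m_2p_1p_2$, where
\begin{align*}
W(t)&=(t+\mu)(t+\pi)+n_1n_2=(t+\mu+n_1)(t+\mu+n_2),\\
\ell(t)&=p_1p_2(t+\mu)+m_1m_2(t+\pi)-n_1n_2\,t .
\end{align*}
Expand $G$ in powers of $\xi=t-\nu$, reading off the constant term from (\ref{G}):
$$G=W(t)\,\xi^2-2A(t)\,\xi+U(t)V(t),\qquad A=tW+\tfrac12\ell .$$
With $x=W\xi$ and $f=U(t)V(t)W(t)$, we obtain $F\equiv x(x^2-2Ax+f)$. The two expansions of $G$ have the same discriminant, so
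\begin{equation}
\label{B}
4(A^2-f)=\ell^2-4m_1m_2p_1p_2W .
\end{equation}
The right side has degree at most two. Hence $A$ is the monic cubic of (\ref{square}), and (\ref{B}) equals $16B$. Finally, adding $a_4b_5+a_5b_4$ to the six numbers
$$m_1,\quad m_2,\quad p_1,\quad p_2,\quad \mu+n_1,\quad \mu+n_2$$
gives $\theta_{546},\theta_{645},\theta_{456},\theta_{654},\theta_{465},\theta_{564}$. So a translation of $t$ turns $f$ into $f_\LL$.

For the last assertion, the coefficient of $t^2$ in (\ref{B}) is $(m_1m_2+p_1p_2-n_1n_2)^2-4m_1m_2p_1p_2$. This is also the discriminant of
$$g_0g_2=m_1m_2\,r^2+(p_1p_2-m_1m_2-n_1n_2)\,r+n_1n_2 .$$
It is therefore the square of the resultant of $g_0$ and $g_2$, that is, of
$$a_4b_6(a_6-a_5)(b_5-b_4)-a_6b_4(a_5-a_4)(b_6-b_5).$$
Dividing by $\prod a_jb_j$ shows that it vanishes exactly when the three points $(1/a_j,1/b_j)$ are collinear. This says that the points $(a_j:1:b_j)$ of the dual plane lie on a conic through the three coordinate points. Such a conic is smooth, because no three of these six points are collinear.
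\end{proof}

\subsection{Properties of the Sextic $f_\LL$}

\begin{prop}
\label{coble}
The assignment $\LL\mapsto f_\LL$ is a bijection from equivalence classes of configurations to equivalence classes of admissible sextics.
\end{prop}

\begin{proof}
Let $e_1,e_2,e_3$ and $o_1,o_2,o_3$ be the products of entries of $N$ along the even and the odd permutations. For rows $(a_j,1,b_j)$, these monomials are the $a_jb_k$ with $j\ne k$. The numbers $\theta$ in (\ref{fL}) are thus
\begin{equation}
\label{theta}
e_2+e_3,\quad e_1+e_3,\quad e_1+e_2;\qquad o_2+o_3,\quad o_1+o_3,\quad o_1+o_2 .
\end{equation}
They arise from the monomials by an invertible linear map.

Scaling a row or column multiplies the monomials by a common factor. Any six non-zero numbers with $e_1e_2e_3=o_1o_2o_3$ are the monomials of a matrix, and their ratios determine it up to scaling of rows and columns. To see this, set $a_4=1$ and solve successively along the cycle $a_4b_5$, $a_6b_5$, $a_6b_4$, $a_5b_4$, $a_5b_6$, $a_4b_6$.

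{\it Admissibility.} Each entry of $N$ occurs in one $e_j$ and one $o_k$. This matches the nine entries with the nine pairs $(j,k)$, and
\begin{equation}
\label{ten}
e_j-o_k=(\text{entry})\cdot(\text{its cofactor}),\qquad\qquad d:=\sum e_j-\sum o_k=\det N .
\end{equation}
Up to a factor $\pm2$, these ten numbers are the differences between the sums of complementary triples in (\ref{theta}). By Lemma \ref{basic}(a), all minors of $N$ are non-zero if and only if $\prod(t+\theta)$ is admissible.

{\it Invariance.} Permuting rows, permuting columns and transposing $N$ all permute the numbers (\ref{theta}). To generate every renumbering, it remains to exchange ${\rm L}_2$ and ${\rm L}_4$. This replaces $(\lambda_4,\lambda_5,\lambda_6)$ by $(-\lambda_4,\lambda_5-\lambda_4,\lambda_6-\lambda_4)$. With $h=2a_4b_4-a_4(b_5+b_6)-(a_5+a_6)b_4$, the new values are
\begin{equation}
\label{swap}
\theta'_{456}=\theta_{564}+h,\qquad\theta'_{564}=\theta_{456}+h,\qquad\theta'_{645}=\theta_{546}+h,
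\end{equation}
together with the three formulas obtained by interchanging $5$ and $6$. Hence the class of $f_\LL$ is well defined.

Moreover, these operations realize every permutation of the six numbers (\ref{theta}), up to an affine map. Transposing $N$ exchanges two numbers in one triple and fixes the rest. Conjugating by row permutations, we get every transposition within either triple. Conjugating the transposition of $\theta_{456}$ and $\theta_{645}$ by (\ref{swap}), we get one that joins the two triples. These transpositions generate the symmetric group.

{\it Surjectivity.} Given an admissible sextic $\prod(t+\theta)$, order the $\theta$ and solve (\ref{theta}) for numbers $e_j,o_k$. Then $e_j\neq o_k$ and $d\neq0$. Translating $t$ subtracts a common constant from all the $e_j$ and $o_k$. The polynomial
$$\Delta(c)=\prod_k(c-o_k)-\prod_j(c-e_j)$$
is quadratic with leading coefficient $d$. Subtracting one of its roots, we may assume that $e_1e_2e_3=o_1o_2o_3$. This product is non-zero, since otherwise $e_j=o_k=0$ for some $j,k$. So the six numbers are the monomials of a matrix $N$, and all minors of $N$ are non-zero by (\ref{ten}).

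{\it Injectivity.} Suppose that $N$ and $N'$ give equivalent sextics. After applying the operations above to $N'$ and rescaling it, we may assume that its monomials are $e_j-c$ and $o_k-c$, where $e_j,o_k$ are those of $N$. Then $\Delta(c)=0$. If $c=0$, the two matrices agree up to scaling. Otherwise the roots of $\Delta$ are $0$ and $c$. By (\ref{ten}), the cofactor matrix of $N$ then has monomials
$$\frac{\Delta(e_j)}{e_j}=d\,(e_j-c),\qquad\qquad\frac{\Delta(o_k)}{o_k}=d\,(o_k-c).$$
So $N'$ agrees up to scaling with the transpose of $N^{-1}$. The matrix $N^{-1}$ describes the original configuration with its two triples of lines exchanged. Hence $N$ and $N'$ define equivalent configurations.
\end{proof}

In particular $B\neq0$, and Proposition \ref{propZ} gives an isomorphism $\Z\simeq\Z_{f_\LL}$. We define $\Phi_\Z$ as the translation by $(0,0)$. Since $B$ is not a square, this is the only translation of order two in the fibration $t$. For numbered lines, the only freedom in the coordinates is to rescale $u$ and $v$, which rescales $t$. Thus $\Phi_\Z$ is determined by the numbered configuration.

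The next two remarks compare the construction with \cite{cd}. The proofs do not use them.

\begin{rem}
Put $\delta=\lambda_6-\lambda_5$. Undoing the substitutions in $t=\nu+\xi$ gives
$$t+m_1=\frac{(g_0+m_1ur)\,\bigl(g_0+m_2u(r-1)\bigr)}{u\,g_0}=\frac{C_3\,C_2}{uv\,C},$$
where
\begin{align*}
C&=b_4(b_6-b_5)\lambda_6(v+\lambda_5)+b_6(b_5-b_4)\,\delta v,\\
C_2&=b_4\lambda_5(v+\lambda_6)+b_5(b_6-b_4)\,v,\\
C_3&=(b_6-b_5)\lambda_4\lambda_6(v+\lambda_5)+b_6(b_5-b_4)\,\delta v .
\end{align*}
Let $q_{jk}={\rm L}_j\cap{\rm L}_k$. All three curves contain $q_{13},q_{14},q_{25},q_{26}$. In addition, the conic $C$ contains $q_{56}$, the conic $C_2$ contains $q_{36}$, and the cubic $C_3$ contains $q_{24},q_{35},q_{56}$ and is double at $q_{13}$. So $C_2+C_3$ and ${\rm L}_1+{\rm L}_2+{\rm L}_3+C$ span the quintic pencil $|{\rm D}|$ of \cite[Section 3.1]{cd}. Consequently $\Phi_\Z$ is the involution defined there.
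\end{rem}

\begin{rem}
\label{typeIII}
In \cite{cd}, the generic situation is described by (\ref{fibZ}). Definition 3.4 of that paper formalizes it by asking twelve classes $\Phi_k$, ${\rm D}-\Phi_k$ on the blown-up plane to be smooth rational curves. Read literally, this says only that $f_\LL$ has distinct roots.

Indeed, these classes are effective, have square $-1$, and are orthogonal to the components over $t=\infty$. So each pair adds up to a reducible fiber of $|{\rm D}|$ over a finite point, which must be a root of $f_\LL$. If all twelve classes are irreducible, these six roots are distinct. Conversely, if the roots are distinct, every finite fiber is reduced with at most two components, and this forces irreducibility.

The literal definition therefore allows fibers of type ${\rm III}$, as for $f=t^6-4t$, while \cite[Definition 4.3]{cd} excludes them on $\X$. Such fibers must be excluded on both sides, as is done here, or allowed on both sides. The bijection of Theorem \ref{main2} covers either choice.
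\end{rem}

\section{K3 Surfaces Polarized by ${\rm H}\oplus{\rm E}_7\oplus{\rm E}_7$}
\label{s4}

\subsection{A Weierstrass Model for $\X$}

We use two standard facts about K3 surfaces (see \cite{pss}, \cite[Section 3]{cd07} and \cite{ss}). First, the fiber and section of a jacobian elliptic fibration give an embedding ${\rm H}\hookrightarrow{\rm NS}(\X)$, and this matches isomorphism classes of fibrations bijectively with embeddings up to Hodge isometries of ${\rm H}^2(\X,\mathbb{Z})$. Second, the root system of ${\rm H}^\perp\subset{\rm NS}(\X)$ is the orthogonal sum of the root systems of the reducible fibers. They yield the following dictionary, which is also the starting point of \cite{cd}.

\begin{lem}
\label{dictionary}
Classes of pairs $(\X,i)$ correspond bijectively to isomorphism classes of jacobian elliptic K3 surfaces having two fibers of type ${\rm III}^*$ or ${\rm II}^*$. The polarization extends to ${\rm H}\oplus{\rm E}_8\oplus{\rm E}_7$ exactly when a fiber of type ${\rm II}^*$ occurs.
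\end{lem}

\begin{proof}
Take the fibration defined by $i|_{\rm H}$. The only irreducible ADE systems containing ${\rm E}_7$ are ${\rm E}_7$ and ${\rm E}_8$, so there are two fibers as stated. A third is excluded by the Euler number. Conversely, two such fibers and the section give an embedding of $\M$. It is primitive because the discriminant form of $\M$ takes the values $-\frac32,-\frac32,-3$ modulo $2$ on the non-zero elements. All copies of ${\rm E}_7$ in ${\rm E}_8$ are conjugate under reflections, so the fibration determines the class of $(\X,i)$.

It remains to see that composing $i$ with an isometry $\gamma$ of $\M$ preserves the class of the fibration. The only non-trivial isometry of the discriminant form comes from exchanging the two copies of ${\rm E}_7$, and this exchange fixes ${\rm H}$. So we may assume that $\gamma$ acts trivially on the discriminant group. Then $\gamma$ extends by the identity on $i(\M)^\perp$ to a Hodge isometry \cite[Corollary 1.5.2]{nikulin}. The last assertion of the lemma follows from the second standard fact.
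\end{proof}

\begin{prop}
\label{propX}
There is a bijection $(\X,i)\mapsto f_i$ from classes of polarized pairs to equivalence classes of sextics with $B\neq0$, such that $\X\simeq\X_{f_i}$. The polarization extends to ${\rm H}\oplus{\rm E}_8\oplus{\rm E}_7$ if and only if $\deg B<2$.
\end{prop}

\begin{proof}
Write the fibration of Lemma \ref{dictionary} as $Y^2=T^3+a(s)T+b(s)$, with $a,b$ of degrees at most $8$ and $12$, and with the two special fibers at $s=0,\infty$. The condition on these fibers is that $a$ and $b$ vanish there to orders at least $3$ and $5$, the equation being minimal. With $T=s^2t$ and $Y=s^3w$, the equation becomes
\begin{equation}
\label{standard}
w^2=A(t)+s\,\beta_+(t)+s^{-1}\beta_-(t).
\end{equation}
Here $A$ is a monic cubic without quadratic term and $\deg\beta_\pm\le1$. Minimality means that $\beta_+$ and $\beta_-$ are non-zero. A fiber of type ${\rm II}^*$ occurs exactly when one of them is constant. Set
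$$B=\beta_+\beta_-,\qquad f_i=A^2-4B .$$

Isomorphisms between fibrations (\ref{standard}) are composed of the changes $s\mapsto cs^{\pm1}$ and $(t,w)\mapsto(\kappa^2t,\kappa^3w)$. The first kind accounts precisely for the choices in factoring $B$ as $\beta_+\beta_-$. The second kind rescales the roots of $f_i$. Every sextic has a unique translate for which $A$ has no quadratic term. This proves the bijection.

Finally, put $x=s\beta_+(t)$ and $y=xw$. Then (\ref{standard}) reads $w^2=A+x+B/x$, that is, $y^2=x(x^2+Ax+B)$.
\end{proof}

We define $\Phi_\X$ as the translation by $(0,0)$. Since $B\neq0$, the uniqueness of (\ref{square}) shows that $f_i$ is not a square. So this is the only translation of order two in the fibration $t$.

The function $t=T/s^2$ has poles only on the tree formed by the section and the fibers $s=0,\infty$. This tree has just two branch vertices, so it supports a single fiber of type ${\rm I}_k^*$. Hence $t$ is the alternate fibration of \cite[Theorem 4.1]{cd}, and $\Phi_\X$ is the involution defined there.

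\subsection{The Correspondence}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Propositions \ref{propZ}, \ref{coble} and \ref{propX} give Theorem \ref{main1}. By Propositions \ref{coble} and \ref{propX}, both sides of Theorem \ref{main2} are in bijection with the equivalence classes of admissible sextics. The surfaces corresponding to $f$ are $\Z_f$ and $\X_f$, which are related by the dual two-isogenies of Section \ref{s1}. The condition on the conic and the condition on ${\rm H}\oplus{\rm E}_8\oplus{\rm E}_7$ both say that $\deg B<2$.

By Lemma \ref{basic}(b), each of (\ref{fibX}) and (\ref{fibZ}) says that $f$ is generic. It remains to check that ${\rm Q}$ and ${\rm K}$ are then irreducible. Neither $f$ nor $B$ is a square in $\mathbb{C}(t)$. The curve ${\rm Q}$ is given by $x^2+Ax+B=0$, whose discriminant is $f$, so it is irreducible. On $\X_f$, the double of $(x,y)$ has first coordinate $(x^2-B)^2/(4y^2)$. Hence ${\rm K}$ is given by
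$$x^2=B,\qquad (y/x)^2=A+2x .$$
The element $A+2\sqrt B$ has norm $f$, so it is not a square in $\mathbb{C}(t)(\sqrt B)$. Thus ${\rm K}$ is irreducible as well.
\end{proof}

\end{document}
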